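# Can transverse disorder alone localize a constrained spin chain?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blockaded Rydberg atoms and quantum dimer ladders realize a spin chain in which neighbors cannot both point down. Chen, Burnell and Chandran proposed that random transverse fields fully many-body localize this chain, and conjectured that no longitudinal field is needed. We prove that the conjecture fails for every atomless distribution of independent fields, however broad. For any choice of l-bits, the mean tail at distance $r$ and the mean sensitivity to a boundary at distance $r$ add up to at least $1/(2500r)$. A bound of the same form holds out to diverging distances as longitudinal disorder is switched off. In the infinite chain, with random or quasiperiodic fields, l-bits of sublinear size can exist only with exact degeneracies. The obstruction is an index of period three, which forces a localized chain to distinguish one of three sublattices.

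---

A fully many-body localized (MBL) chain is diagonalized by a quasi-local unitary, which dresses its spins into conserved *l-bits* [1]. For unconstrained chains at strong disorder, this picture is now a theorem under the assumption of limited level attraction [2–4]. It holds without that assumption in an Ising chain with heavy-tailed weak links [4].

Much less is settled for constrained chains. Chen, Burnell and Chandran [5] identified two routes to localization under a nearest-neighbor blockade. The first uses strong longitudinal disorder. In the second, spins with weak transverse fields freeze and allow their neighbors to resonate. They supported this "constrained MBL" phase with a strong-strong-weak (SSW) model, in which every third field is weak. They conjectured that the phase survives for independent fields with no longitudinal disorder at all. Later numerics reported such a phase for quasiperiodic fields [6], while numerics with longitudinal disorder suggested that the constraint favors thermalization [7]. We know of no rigorous result on the conjecture.

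In this article, we show that the period of the SSW model is essential. Without a period-three component in the fields, transverse disorder cannot produce l-bits that are quasi-local and have a thermodynamic limit. No small parameter or assumption on level statistics is needed.

We use the model of Ref. [5]. A configuration is a string $s$ of zeros and ones with no two adjacent ones, where $1$ denotes a down spin. Let $P$ project onto these configurations, and put $\tilde X_i=P\sigma^x_iP$ and $\tilde Z_i=P\sigma^z_iP$. Then

$$H=\sum_i\big(g_i\tilde X_i+h_i\tilde Z_i\big).\tag{1}$$

Finite chains are open, and sites beyond their ends count as $0$. The $h_i$ are independent and uniform on $[-W_z,W_z]$. The $g_i$ have a box distribution in Ref. [5], but we allow other laws. At $W_z=0$, the operator $C=\prod_i\tilde Z_i$ reflects the spectrum: $CHC=-H$ [8].

*The meaning of localization:* An operator is *supported* in $[m,n]$ if it changes only spins in $[m,n]$ and depends on the other spins only through $a=s_{m-1}$ and $b=s_{n+1}$. It then consists of four blocks $O^{ab}$. Such operators form an algebra. Two operators commute if at least one site separates their supports.

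A *labelling* assigns to each finite chain a unitary $U$ with $U^\dagger HU$ diagonal. The unitary may be any measurable function of the list of fields in that chain. The l-bits and their flip operators are
$$\tau^z_i=U\tilde Z_iU^\dagger,\qquad \tau^x_i=U\tilde X_iU^\dagger .$$
Let $e_i(r)$ be the smallest number such that both lie within $e_i(r)$, in operator norm, of Hermitian contractions supported in $[i-r,i+r]$. Define

$$\varepsilon(r)=\sup\ \mathbb E\,e_i(r),\qquad 
\delta(r)=\sup\ \mathbb E\,\big\|\tau^z_i(\Lambda)-P\tau^z_i(W)P\big\| .\tag{2}$$

The first supremum runs over chains and sites. The second runs over chains $\Lambda$, subchains $W$, and sites with $[i-r,i+r]\subset W$. Here $\tau^z_i(W)$ is the l-bit of the isolated subchain.

Thus $\varepsilon$ measures the tails of the l-bits, and $\delta$ measures their approach to a thermodynamic limit. Both are small if the l-bits are built from nearby spins and nearby fields, up to rare resonant regions. For comparison, the construction of Ref. [3] gives stretched-exponential mean tails. We require only $\varepsilon(r)+\delta(r)=o(1/r)$ of a fully MBL chain.

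*Finite chains:* Even this weak requirement cannot be met.

**Theorem 1.** *Let the $g_i$ be independent with a common atomless law.*

*(a) If $W_z=0$, every labelling satisfies, for all integers $r\ge1$,*
$$\varepsilon(r)+\delta(r)\ \ge\ \frac1{2500\,r}.$$

*(b) For each $r$ there is $w(r)>0$, depending only on $r$ and the law of $g_i$, such that every labelling satisfies $\varepsilon(r)+\delta(r)\ge1/(3000r)$ whenever $W_z\le w(r)$.*

Part (a) removes the entire line $W_z=0$ from the constrained MBL phase. Part (b) concerns the region just above that line. If the chain is localized there, no bound $\varepsilon+\delta\le Ae^{-r/\xi}$ can hold with $A$ and $\xi$ both bounded as $W_z\to0$.

*The infinite chain:* Theorem 1 leaves two questions. Could there be good l-bits that remain sensitive to the boundaries? Could the failure come from the ends of the chain alone? We address both in infinite volume, at $W_z=0$.

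Let $\mathfrak A$ be the norm closure of the finitely supported operators, and let $\alpha_t$ be the dynamics. A *frame* is a $*$-automorphism $\beta$ of $\mathfrak A$ such that every $\tau_i^z=\beta(\tilde Z_i)$ is conserved. Put $\tau^x_i=\beta(\tilde X_i)$, and let the radius $R_i$ be the least $r$ with $e_i(r)\le1/3$. The frame is *sublinear* if $R_i/|i|\to0$ as $|i|\to\infty$. By the Borel–Cantelli lemma, this holds for identically distributed radii with finite mean.

For each configuration $s$ there is a unique state with $\tau^z_i=(-1)^{s_i}$ for all $i$, and by uniqueness it is stationary. Its Hilbert space (the GNS space) has an orthonormal basis $|s'\rangle$, labelled by the configurations that differ from $s$ at finitely many sites. The generator $\Omega$ of the dynamics, normalized by $\Omega|s\rangle=0$, commutes with the l-bits. It is therefore diagonal, and its eigenvalues are the energies of finite sets of l-bit flips. We call the frame *degenerate* if $\Omega|s'\rangle=0$ for some $s$ and some $s'\ne s$.

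**Theorem 2.** *Let $W_z=0$, and let $(g_i)$ be a bounded stationary sequence that is ergodic under the shift by three sites. Almost surely, every sublinear frame is degenerate.*

The hypothesis covers independent identically distributed fields. It also covers quasiperiodic fields $g_i=G(\phi+\nu i)$, with $G$ bounded and periodic, $\nu$ an irrational multiple of its period, and $\phi$ uniform. Nothing is assumed about how the frame depends on the fields.

Together, the theorems constrain the $L_k$-LIOM notion of localization of Ref. [4]. That notion asks for
$$e_i(r)\le\kappa_ie^{-r/\xi},\qquad \Pr(\kappa_i>M)\le c\,[\log(1+M)]^{-k},\tag{3}$$
with $c$ and $\xi$ independent of the chain and site.

**Corollary.** *Let $W_z=0$, and let the $g_i$ be bounded and independent with a common atomless law. If a labelling satisfies (3) with $k>1$, then $\delta(r)\ge1/(3000r)$ for all large $r$. Moreover, the infinite chain almost surely has a degenerate frame.*

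*An index of period three:* Let
$$F=\begin{pmatrix}1&1\\1&0\end{pmatrix},$$
with rows and columns labelled $0,1$. The entry $(F^n)_{ab}$ counts the allowed strings $s_0\dots s_n$ with $s_0=a$ and $s_n=b$. Modulo two, $F^2=1+F$ and $F^3=1$, and $F$ permutes the three nonzero vectors of $\mathbb F_2^2$ cyclically.

For a projector $q$ supported in $[m,n]$, put $M_{ab}=\operatorname{rank}q^{ab}$ and define its *index*

$$[q]=F^{\,m-1}MF^{-n-1}\pmod 2.\tag{4}$$

Enlarging the interval by one site replaces $M$ by $FM$ or $MF$, so the index does not depend on the interval. It is additive on orthogonal projectors, and $[1]=1$. It has three further properties.

1. If $q$ lies to the left of $q'$ with at least one site between them, then $[qq']=[q][q']$. This follows by summing over the value of the separating spin.
2. Translation by $k$ sites sends $[q]$ to $F^k[q]F^{-k}$. Conjugation by $C$ preserves $[q]$, since it acts unitarily within each block.
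3. On the chain $[1,N]$ with $N\equiv2\pmod3$, we have $\operatorname{rank}q\equiv[q]_{00}\pmod 2$. This follows by taking $[m,n]=[1,N]$ in (4).

Call a projector *invariant* if it commutes with $H$ and $C$. For $N\equiv2\pmod 3$ the Hilbert space has odd dimension, and the spectrum is almost surely simple (Appendix A). There is then exactly one zero mode, and $C$ pairs all other eigenstates. Hence an invariant projector has odd rank exactly when its range contains the zero mode, and

$$\operatorname{rank}(Q_1Q_2)\equiv\operatorname{rank}Q_1\cdot\operatorname{rank}Q_2\pmod2\tag{5}$$

for invariant $Q_1,Q_2$. For separated local projectors with indices $A$ and $B$, this relation reads $(AB)_{00}=A_{00}B_{00}$, that is,

$$A_{01}B_{10}=0.\tag{6}$$

Localization conflicts with (6). Local l-bits supply, in each window, an invariant projector whose index has rank one. Shifting the window's fields rotates this index, and some rotation makes either chosen off-diagonal entry nonzero. Independent fields therefore violate (6) with positive probability. Appendices B and C turn this argument into proofs.

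*Why the hypotheses are needed:* Take the SSW model with its weak fields set to zero. The spins at the weak sites are conserved, and the blocks between them can be diagonalized separately. The resulting l-bits have $\varepsilon(r)=\delta(r)=0$ for $r\ge3$, and the frame is almost surely nondegenerate. With a uniformly random offset, these fields are stationary and ergodic under the shift by one site. That weaker form of ergodicity thus cannot replace the one in Theorem 2.

Next, take independent fields with an atom at zero. The chain splits into finite clusters, and $\varepsilon$ and $\delta$ decay exponentially. So Theorem 1 needs its assumption on atoms. In this example the frame is degenerate, as Theorem 2 requires.

*Discussion:* The resonance mechanism of Ref. [5] cannot fully localize a statistically uniform chain by itself. The constraint is responsible, since the unconstrained Hamiltonian $\sum_ig_i\sigma_i^x$ has the same spectral reflection and is trivially localized. The proof of Theorem 2 applies unchanged to any bounded finite-range interaction that is odd under $C$ and has couplings with the stated ergodicity.

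Several ingredients have earlier sources. Zero modes of the blockaded chain were counted using $C$ in Ref. [8]. A period-three Witten index is familiar from hard-core fermions [9]. Before reduction modulo two, Eq. (4) is a dimension-group invariant [10], and congruences for fixed points of finite-order shift automorphisms appear in symbolic dynamics [11]. The use of statistical translation symmetry resembles disordered Lieb–Schultz–Mattis arguments [12]. Earlier symmetry arguments against MBL concern non-Abelian groups and anyons [13] or particle-hole symmetry [14]. Anomalous zero modes were seen numerically in a localized spin-1 chain [15].

Our results do not show that the chain thermalizes. They concern operator norms, and hence all eigenstates, and the obstruction involves atypical configurations that $C$ leaves locally fixed. They are compatible with slow dynamics and nearly Poisson statistics in typical states. We also do not exclude l-bits that are both exactly degenerate and sensitive to distant boundaries. Whether the chain is MBL at a fixed small $W_z>0$, and how fast its l-bits grow as $W_z\to0$, remain open.

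## References

[1] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[2] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[3] W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.

[4] D. S. Borgnia *et al.*, arXiv:2612.43760.

[5] C. Chen, F. Burnell and A. Chandran, arXiv:1709.04067.

[6] C. Chen, Y. Chen and X. Wang, arXiv:2011.09202.

[7] P. Sierant *et al.*, arXiv:2103.14020.

[8] C. J. Turner *et al.*, Nat. Phys. **14**, 745 (2018); M. Schecter and T. Iadecola, Phys. Rev. B **98**, 035139 (2018).

[9] P. Fendley, K. Schoutens and J. de Boer, Phys. Rev. Lett. **90**, 120402 (2003).

[10] W. Krieger, Invent. Math. **56**, 239 (1980); E. G. Effros, *Dimensions and C\*-algebras* (AMS, 1981).

[11] U.-R. Fiebig, Ergodic Theory Dynam. Systems **13**, 485 (1993).

[12] I. Kimchi, A. Nahum and T. Senthil, Phys. Rev. X **8**, 031028 (2018).

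[13] A. C. Potter and R. Vasseur, arXiv:1605.03601.

[14] R. Vasseur, A. J. Friedman, S. A. Parameswaran and A. C. Potter, Phys. Rev. B **93**, 134207 (2016).

[15] C. P. Chen, M. Szyniszewski and H. Schomerus, arXiv:2001.07653.

## Appendix A: Simplicity of the spectrum

**Lemma 1.** *For $W_z=0$ and independent atomless $g_i$, every finite chain almost surely has simple spectrum.*

*Proof.* The discriminant of the characteristic polynomial is a polynomial in the $g_i$. A nonzero polynomial in independent atomless variables is almost surely nonzero. It therefore suffices to find one choice of fields with simple spectrum.

We use the SSW block structure of Ref. [5]. On $[1,N]$, set
$$(g_{3k+1},g_{3k+2},g_{3k+3})=11^k\,(3,4,0).$$
The spins $s_{3k}$ are conserved. In units of $11^k$, the block $\{3k+1,3k+2\}$ has the following energies.

| $(s_{3k},s_{3k+3})$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
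|---|---|---|---|---|
| energies | $0,\pm5$ | $\pm3$ | $\pm4$ | $0$ |

A final block of one site has energies $\pm3$ if $s_{3k}=0$, and energy $0$ otherwise.

The total energy is $\sum_kd_k11^k$ with integers $|d_k|\le5$, so it determines every $d_k$. Given $s_{3k}$, the digit $d_k$ determines both $s_{3k+3}$ and the state of the block. Starting from $s_0=0$, the energy thus determines the eigenstate. ∎

## Appendix B: Proof of Theorem 1

We use two elementary facts. Projectors at distance less than $1$ have equal rank. Also, if a Hermitian operator $T$ is within $\eta<1/2$ of a projector, then $T$ is within $\eta$ of its own spectral projector onto $(1/2,\infty)$. We call this spectral projector the *rounding* of $T$. It has the same support as $T$.

Fix $r$, write $e_i=e_i(r)$, and put
$$L=24r+2,\qquad W=[1,L],\qquad J=[8r+1,14r],\qquad I=[7r+1,15r].$$
For patterns $u,v\in\{0,1\}^J$, define
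$$\Pi_u=\prod_{i\in J}\frac{1+(-1)^{u_i}\tau^z_i}{2},\qquad Q_{uv}=\Pi_u\,C\Pi_vC .$$
When the spectrum is simple, all conserved operators commute. Since $C\Pi_vC$ is conserved, the $Q_{uv}$ are mutually orthogonal projectors with sum $1$. They satisfy $CQ_{uv}C=Q_{vu}$, so each $Q_{uu}$ is invariant.

Replace each $\tau^z_i$ in $Q_{uv}$ by its local approximant $t_i$, take the Hermitian part, and call the result $T_{uv}$. This operator is supported in $I$. Telescoping the product gives
$$\|Q_{uv}-T_{uv}\|\le\sum_{i\in J}e_i .$$
Let $q_{uv}$ be the rounding of $T_{uv}$.

**Lemma 2.** *Suppose that the chain $W$ has simple spectrum and $\eta=\sum_{i\in W}e_i<1/4$. Then $[q_{uu}]$ has rank one over $\mathbb F_2$ for some $u$.*

*Proof. The reflection is local in the l-bits.* The operator $D_i=U^\dagger C\tau^z_iCU$ is diagonal, with entries $\pm1$. If $|i-j|\ge2r+2$, the approximants of $C\tau_i^zC$ and $\tau^x_j$ commute. Hence
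$$\|[D_i,\tilde X_j]\|\le2(e_i+e_j)<2 .$$
Every matrix element of this commutator is $0$ or $\pm2$, so the commutator vanishes. Thus $D_i(s)$ is unchanged by an allowed flip at $j$. Since erasing a $1$ is always allowed, $D_i(s)$ depends only on $s$ in $[i-2r-1,i+2r+1]$.

*A counting matrix.* Take the test sites $p=3r+1$ and $p'=21r+2$, and put $\Pi^a_p=(1+(-1)^a\tau^z_p)/2$. Define
$$K^{uv}_{ab}=\operatorname{rank}\big(\Pi^a_p\,Q_{uv}\,\Pi^b_{p'}\big),\qquad K=\sum_{u,v}K^{uv}.$$
The entry $K_{ab}$ counts configurations with $s_p=a$ and $s_{p'}=b$, so
$$K_{ab}=(F^p)_{0a}\,(F^{p'-p})_{ab}\,(F^{L+1-p'})_{b0}.$$
Both $p$ and $L+1-p'$ are congruent to $1$ modulo $3$, so the outer factors are odd. Therefore $K\equiv F^{p'-p}$ is invertible modulo two.

By rounding, $\Pi^a_p$ is within $e_p$ of a projector $\pi^a_p$ supported in $[p-r,p+r]$, and likewise at $p'$. These two supports are separated from $I$. The projectors $\Pi^a_pQ_{uv}\Pi^b_{p'}$ and $\pi^a_pq_{uv}\pi^b_{p'}$ differ by at most $2\eta<1$, so they have equal rank.

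Properties 1 and 3 of the index now give
$$K^{uv}\equiv\mathcal L\,[q_{uv}]\,\mathcal R,\qquad K\equiv\mathcal L\mathcal R\pmod2.\tag{B1}$$
Here $\mathcal L_{ac}=[\pi^a_p]_{0c}$ and $\mathcal R_{cb}=[\pi^b_{p'}]_{c0}$. Since $K$ is invertible, so are $\mathcal L$ and $\mathcal R$.

*Some diagonal term is nonzero.* The projector $Cq_{uv}C$ approximates $Q_{vu}$ as well as $q_{uv}$ approximates $Q_{uv}$, and it has the same index as $q_{uv}$. Hence $K^{vu}\equiv K^{uv}$. The terms with $u\ne v$ cancel in pairs, leaving $\sum_uK^{uu}\equiv K$. So $K^{uu}\not\equiv0$ for some $u$.

*That term has rank one.* The entry $K^{uu}_{ab}$ counts configurations satisfying
$$s_p=a,\qquad s_{p'}=b,\qquad s|_J=u,\qquad D_i(s)=(-1)^{u_i}\ \text{ for all }i\in J.$$
Since $|J|=6r\ge4r+2$, no $D_i$ depends on spins on both sides of $J$. Once $s|_J$ is fixed, the remaining conditions therefore separate into left and right conditions, and $K^{uu}_{ab}=x_ay_b$ for some integers $x_a,y_b$. Thus $K^{uu}$ has rank one modulo two. By (B1), so does $[q_{uu}]$. ∎

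*Proof of (a).* Put $y=r(\varepsilon(r)+\delta(r))$, and suppose $y<1/2500$. Let $G$ be the event that the hypotheses of Lemma 2 hold. Since $L\le26r$, Lemma 1 and Markov's inequality give
$$\Pr(G)\ge1-104y .$$
On $G$, choose the first $u$ with $K^{uu}\not\equiv0$, and write $A=[q_{uu}]=xz^{\mathsf T}$ with nonzero $x,z\in\mathbb F_2^2$. The matrix $A$ depends only on the fields in $W$.

We have
$$(F^kAF^{-k})_{ab}=(F^kx)_a\,(z^{\mathsf T}F^{-k})_b .$$
Each factor vanishes for exactly one residue $k$ modulo $3$. For each $(a,b)$, some residue therefore makes the entry equal to $1$. Consequently there are deterministic offsets
$$k_1\in\{0,1,2\},\qquad k_2\in\{L+2,L+3,L+4\}$$
such that each of the two events
$$G\cap\{(F^{k_1}AF^{-k_1})_{01}=1\},\qquad G\cap\{(F^{k_2}AF^{-k_2})_{10}=1\}$$
has probability at least $\Pr(G)/3$.

Now take $\Lambda=[1,2L+4]$, whose length is congruent to $2$ modulo $3$. Apply Lemma 2 to the disjoint subchains $W+k_1$ and $W+k_2$. We obtain local projectors $q_1,q_2$ with separated supports. The fields in the two subchains are independent, so by property 2,
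$$\Pr\big(\text{both subchains satisfy }G\text{ and }[q_1]_{01}[q_2]_{10}=1\big)\ge\frac{(1-104y)^2}{9}.\tag{B2}$$

Define $Q_1,Q_2$ by the formula for $Q_{uu}$, with the selected patterns, but using the l-bits of $\Lambda$. They are almost surely invariant projectors of $\Lambda$. For $j=1,2$, put
$$\eta_j=\sum_{i\in W+k_j}e_i+\sum_{i\in J+k_j}\big\|\tau^z_i(\Lambda)-P\tau^z_i(W+k_j)P\big\|,$$
where $e_i$ refers to the subchain. Then $\mathbb E\,\eta_j\le26y$.

For $i\in J+k_j$, the approximant $t_i$ is supported away from the ends of the subchain. So $Pt_iP$ is simply $t_i$ acting on $\Lambda$. Telescoping again gives $\|Q_j-q_j\|\le2\eta_j$.

Suppose that $\eta_1,\eta_2<1/4$. Then $Q_1$, $Q_2$ and $Q_1Q_2$ have the same ranks as $q_1$, $q_2$ and $q_1q_2$. Relation (5) then forces $[q_1]_{01}[q_2]_{10}=0$. On the event in (B2), one of the $\eta_j$ is therefore at least $1/4$. Markov's inequality yields
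$$\frac{(1-104y)^2}{9}\le208y .$$
For $y<1/2500$, the left side exceeds $0.10$ and the right side is below $0.09$. This contradiction proves (a). ∎

*Proof of (b).* Write $h_i=W_z\zeta_i$, with $\zeta_i$ uniform on $[-1,1]$. The proof of (a) uses only the lengths $L$ and $2L+4$. It remains valid if $U$ also depends on the $\zeta_i$ in its own chain.

At these two lengths, choose a unitary $V$ such that $VU$ diagonalizes $H(g,0)$. For almost every $g$, that Hamiltonian has simple spectrum. Perturbation theory then lets us choose $V$ with $\|V-1\|\to0$ as $W_z\to0$, uniformly in $\zeta$ and $U$. By dominated convergence, $\mathbb E\|V-1\|\to0$ uniformly over labellings.

Replacing $U$ by $VU$ changes each l-bit operator by at most $2\|V-1\|$. Applying the proof of (a) to $VU$ gives (b) for sufficiently small $W_z$. ∎

## Appendix C: Proof of Theorem 2

Let $\theta$ denote the automorphism of $\mathfrak A$ given by conjugation with $C$, so that $\theta\alpha_t=\alpha_{-t}\theta$. A projector is now invariant if both $\alpha_t$ and $\theta$ fix it. The diagonal elements of $\mathfrak A$ are the continuous functions on the space of configurations. We identify diagonal projectors with clopen sets of configurations.

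Every projector in $\mathfrak A$ is a limit of local projectors. Its index is defined as that of any local projector at distance less than $1/2$.

We use the standard description of $K_0$ for an inductive limit of finite-dimensional algebras: it is the inductive limit of the groups of block ranks [10]. Since $F$ is invertible over $\mathbb Z$, Eq. (4), before reduction, identifies $K_0(\mathfrak A)$ with the group of integer $2\times2$ matrices. An automorphism $\beta$ acts on this group by a group automorphism. Hence, modulo two,
$$[\beta Q]=[\beta Q']\iff[Q]=[Q'].\tag{C1}$$

*The available indices.* Let $\mathcal K(g)$ be the set of indices of invariant projectors. This set does not refer to any frame. Shifting $g$ by one site conjugates it by $F$, so shifting by three sites leaves it unchanged. By ergodicity, it almost surely equals a fixed set $\mathcal K$. By stationarity, $F\mathcal KF^{-1}=\mathcal K$. (The events used here are projections of Borel sets in $(g,Q)$, so they are analytic and hence measurable.)

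For each $A\in\mathcal K$, there is an $\ell$ with the following property. With positive probability, some invariant projector of index $A$ lies within $1/8$ of a projector supported in $[-\ell,\ell]$. By ergodicity, this almost surely occurs at infinitely many positive translates by multiples of three.

Fix a $g$ for which all these almost-sure statements hold. Suppose that it has a sublinear, nondegenerate frame $\beta$.

*An involution of the l-bits.* A conserved operator maps each $|s\rangle$ into $\ker\Omega$, which is spanned by $|s\rangle$. So the conserved operators are exactly the images under $\beta$ of diagonal operators, and they commute. Since $\theta$ preserves this algebra, it induces a continuous involution $\iota$ of the configurations.

Two distinct fixed points $s,s'$ of $\iota$ cannot differ at only finitely many sites. Indeed, the state labelled by $s$ is $\theta$-invariant by uniqueness. So $\theta$ is implemented by a unitary that fixes $|s\rangle$ and anticommutes with $\Omega$. This unitary also maps $|s'\rangle$ to a multiple of itself, which would give $\Omega|s'\rangle=0$. We will reach a contradiction by constructing such a pair.

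If an $\iota$-invariant clopen set $S$ has no fixed point, compactness gives $S=S'\sqcup\iota S'$ with $S'$ clopen. Then $[\beta S]=[\beta S']+[\theta\beta S']=0$. By (C1),
$$\text{every $\iota$-invariant clopen set of nonzero index contains a fixed point.}\tag{C2}$$

*Windows that separate the chain.* As in Lemma 2, $(\iota s)_i$ is unchanged by an allowed flip at $j$ whenever $|i-j|\ge R_i+R_j+2$. The commutator bound is now $4/3<2$. Erase the ones at such sites and use continuity. By sublinearity, $(\iota s)_i$ depends only on $s$ in an interval $B_i$ centered at $i$, of length $o(|i|)$.

Let $J_\pm=\pm[n,2n]$. For large $n$, no $B_i$ extends beyond both ends of $J_+$, or beyond both ends of $J_-$. The $\iota$-invariant sets
$$S^\pm_u=\{s:\ s|_{J_\pm}=u=(\iota s)|_{J_\pm}\}$$
are then supported in $\pm[n/2,3n]$. Their defining conditions separate into left and right conditions, so each $[S^\pm_u]$ has rank at most one. The complement of $\bigcup_uS_u^\pm$ is $\iota$-invariant and has no fixed point. By (C2),
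$$\sum_u[S^\pm_u]=1.\tag{C3}$$
Some $[S_u^+]$ is therefore neither $0$ nor $1$. By (C1), $\mathcal K$ contains an element $A\notin\{0,1\}$.

*The index $F$ is available.* Invariant projectors commute, so taking symmetric differences shows that $\mathcal K$ is closed under addition. It is also closed under multiplication: choose the second projector far to the right of the first and use property 1.

The set $\mathbb F_4=\{0,1,F,F^2\}$ is a field. Let $\sigma$ be the matrix that exchanges the two coordinates, so that $\sigma F\sigma=F^2$ modulo two. Every matrix can be written as $A=x+y\sigma$ with $x,y\in\mathbb F_4$.

If $y=0$, then $A$ is $F$ or $F^2=1+F$, and so $F\in\mathcal K$. If $y\ne0$, then $\mathcal K$ contains
$$B=A+FAF^{-1}=Fy\sigma .$$
This matrix satisfies $B^2=1$ and $FBF^{-1}=F^2B$. Hence $F^2=(FBF^{-1})B$ lies in $\mathcal K$, and again $F\in\mathcal K$.

*Two nearby fixed points.* Choose invariant projectors $Q_1,Q_2,Q_3$ of index $F$, each within $1/8$ of a local projector, with separated supports. Their complements have index $F^2$. Each of the eight products formed by choosing $Q_j$ or $1-Q_j$ for every $j$ has a power of $F$ as its index.

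Applying $\beta^{-1}$, we obtain eight disjoint $\iota$-invariant clopen sets $S_1,\dots,S_8$. All have nonzero index, by (C1). Take $n$ so large that their supports lie in $[-n/4,n/4]$.

By (C3), two of the matrices $[S^-_u]$ have rows that together span $\mathbb F_2^2$. Likewise, two of the matrices $[S^+_v]$ have columns that span it. For each $k$, one of the four resulting pairs $(u,v)$ therefore satisfies
$$[S^-_u\cap S_k\cap S^+_v]=[S^-_u]\,[S_k]\,[S^+_v]\ne0 .$$
Two values of $k$ share the same pair. By (C2), there are fixed points $s$ and $s'$ that agree on $J_-\cup J_+$ and differ between these windows.

Let $s''$ equal $s'$ between the windows and $s$ elsewhere. It is an allowed configuration. On each $B_i$ it agrees entirely with $s$ or entirely with $s'$, so it is a fixed point of $\iota$. It differs from $s$ on a finite nonempty set, which is the desired contradiction. ∎

## Appendix D: Proof of the Corollary

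Splitting the expectation at $\kappa_i=e^{r/2\xi}$ in (3) gives $\varepsilon(r)=O(r^{-k})$. The bound on $\delta$ then follows from Theorem 1. By Theorem 2, it remains to construct a sublinear frame.

Fix $\gamma\in(1/k,1)$. On the chain $[-n,n]$, put $M_n=\max_i\kappa_ie^{-|i|^\gamma}$. For $M>1$,
$$\Pr(M_n>M)\le c\sum_{i\in\mathbb Z}(\log M+|i|^\gamma)^{-k}.$$
The right side is independent of $n$ and tends to zero as $M\to\infty$. By Fatou's lemma, there is almost surely a finite $M$ and a subsequence of chains along which
$$e_i(r)\le Me^{|i|^\gamma-r/\xi}\quad\text{for all }i,r.\tag{D1}$$

Operators with a given finite support form a finite-dimensional space. A diagonal argument therefore gives norm limits in $\mathfrak A$ for all $\tau^x_i$ and $\tau^z_i$, along a further subsequence. These limits define an isometric unital homomorphism $\beta$, with $R_i=O(1+|i|^\gamma)$. The limiting $\tau^z_i$ are conserved, because the finite-chain dynamics converges to $\alpha_t$ on local operators.

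To prove surjectivity, let $O$ be local and put $O_n=U_n^\dagger OU_n$. By (D1), the commutators of $O_n$ with $\tilde X_i$ and $\tilde Z_i$ are bounded in norm by a summable sequence $c_i$ that is independent of $n$.

Dephase the spins outside a large interval $I$, one at a time. This changes $O_n$ by at most $\frac12\sum_{i\notin I}c_i$ and does not increase the commutators. The result is block diagonal in the exterior configuration. Now erase the exterior ones, one at a time, keeping the two neighbors of $I$ fixed. This changes each block by at most $\sum_{i\notin I}c_i$ and leaves an operator supported in $I$.

Thus $O_n$ is approximated by local operators uniformly in $n$. It has a subsequential norm limit $O'$, and $\beta(O')=O$. The range of $\beta$ is closed and contains all local operators, so $\beta$ is a frame. ∎
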